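\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,times}

\newcommand{\real}{\mathbb{R}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\opt}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Submodularity of Influence at Every Time:\\ Deadlines, Delays and Competing Campaigns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the general threshold model, a node of a network becomes active when a function of its active neighbors reaches a uniformly random threshold. Mossel and Roch proved that if these functions are monotone and submodular, then so is the expected size of the \emph{final} active set, as a function of the seed set. Their proof changes the order of the activations and gives no information about the active set at a fixed time. For campaigns with a deadline, submodularity has been established in models with a live-edge representation, such as the independent cascade and linear threshold models.

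We prove it for all monotone submodular activation functions, all networks and all deadlines. The theorem allows random transmission delays, contacts that vary in time, seeds placed at different times, and submodular objectives that depend on the whole history. It also holds for alternating differences of every order. Hence the greedy algorithm is a $(1-1/e-\eps)$-approximation for time-critical influence maximization in the general threshold model. As a further consequence, we show that blocking a rumor with a competing campaign is a submodular problem when the activation functions alternate to order three, and that order two is not enough. The proof applies the antisense coupling of Mossel and Roch to one round of the process at a time.
\end{abstract}

\section{Introduction}

{\bf Diffusion in Time.}
Kempe, Kleinberg and Tardos~\cite{KKT03,KKT05} posed the problem of choosing a few seeds in a social network so as to start the largest cascade. They measured a cascade by its size once it has stopped. In many applications timing matters as much as size. A voter must be reached before the election, and a correction must arrive before the rumor it answers. This has led to work on influence with deadlines and delays~\cite{CLZ12,GS12,DSGZ13,SCK20,SHEN26} and on networks that change during the campaign~\cite{GPT15,EMR22}. The approximation guarantees in this area rest on submodularity, which is usually proved one model at a time.

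{\bf General Threshold Model.}
For the final size there is a single theorem that covers the standard models. Give each node $v$ an activation function $f_v$ and an independent threshold $\theta_v$, uniform in $[0,1]$. In each round, $v$ becomes active if $f_v$, evaluated at the set of nodes active so far, is at least $\theta_v$. Mossel and Roch~\cite{MR10} showed that the expected final size is submodular in the seed set whenever every $f_v$ is monotone and submodular. This confirmed a conjecture from~\cite{KKT03}.

{\bf The Deadline Problem.}
We ask whether the same is true before the cascade stops.

\begin{question}\label{q}
Suppose that every $f_v$ is monotone and submodular. For a fixed $\tau$, is the expected number of nodes active after $\tau$ rounds a submodular function of the seed set?
\end{question}

In the literature this property appears as a hypothesis and not as a stated conjecture. Spaeh, Haris, Ene and Nguyen~\cite{SHEN26} record it for the independent cascade and linear threshold models, and assume it for general models. Sadeh, Cohen and Kaplan~\cite{SCK20} work with a condition that requires it for every $\tau$, and they count general threshold models among those with submodular influence. The theorem of~\cite{MR10}, however, concerns only the final set. We know of no earlier proof for fixed $\tau$, even for $f_v(S)=\min\{|S\cap N(v)|,2\}/2$, where $N(v)$ is the neighborhood of $v$.

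Two natural approaches fail. The proof in~\cite{MR10} lets the cascade of some seeds finish before the other seeds are introduced. This preserves the final set but not the activation times. Alternatively, one can unroll the network into an acyclic graph with one layer per round. The copies of a node then share a threshold, and shared thresholds can destroy submodularity even in acyclic graphs (Section~\ref{sec:remarks}).

We answer Question~\ref{q} affirmatively, as a special case of a theorem about activation functions that may depend on the whole past.

\subsection{The Model}\label{sec:model}

All ground sets are finite. For $g:2^\Omega\to\real$ and $M\subseteq\Omega$, put
\[
U_Mg(X)=g(X\cup M),\qquad \nabla_Mg=g-U_Mg .
\]
We write $U_x$ and $\nabla_x$ when $M=\{x\}$. These operators commute, and $\nabla_x\nabla_x=\nabla_x$.

\begin{definition}[Alternation]
Let $k\ge1$. The function $g$ is \emph{$k$-alternating} if
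\[
\nabla_{x_1}\cdots\nabla_{x_j}g\le0
\qquad\text{for all $1\le j\le k$ and all $x_1,\dots,x_j\in\Omega$.}
\]
\end{definition}
It suffices to check distinct $x_1,\dots,x_j$. A function is $1$-alternating when it is monotone, and $2$-alternating when it is monotone and submodular. The property is called AD-$k$ in~\cite{CLSSZ22}. It is preserved by sums, averages and nonnegative multiples, and by adding constants. A reader interested only in Question~\ref{q} may take $k=2$ throughout.

\begin{definition}[Timed Network]\label{def:timed}
A \emph{timed network} consists of a set $V$ of nodes, a set $P$ of \emph{controls}, a horizon $\tau\ge0$, and functions
\[
F_{v,t}:2^{\Omega_{t-1}}\to[0,1]\qquad(v\in V,\ 1\le t\le\tau).
\]
Here $\Omega_t$ is the disjoint union of $P$ and $V\times\{1,\dots,t\}$, and $\Omega_0=P$. We require that exposure accumulates:
\begin{equation}\label{eq:acc}
F_{v,t}(X\cap\Omega_{t-1})\le F_{v,t+1}(X)\qquad(X\subseteq\Omega_t,\ 1\le t<\tau).
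\end{equation}
\end{definition}
A control is an action open to the planner, such as seeding a given node at a given time. The pair $(v,t)$ records that $v$ is active in round $t$.

\begin{definition}[Diffusion and Influence]\label{def:diffusion}
Let the $\theta_v$, $v\in V$, be independent and uniform in $[0,1]$. Given $S\subseteq P$, set $X_0=S$ and
\begin{equation}\label{eq:step}
X_t=X_{t-1}\cup\{(v,t):\theta_v\le F_{v,t}(X_{t-1})\}\qquad(1\le t\le\tau).
\end{equation}
For an objective $W:2^{\Omega_\tau}\to\real$, the \emph{influence} of $S$ is $\sigma_W(S)=\expec\,W(X_\tau)$.
\end{definition}
Each node keeps one threshold for all rounds, so by~(\ref{eq:acc}) an active node stays active. The function $F_{v,t}$ may depend on who was active, when, and for how long. For example, it may be a concave nondecreasing function of the total dose that $v$ has received from its neighbors.

The next model is the usual one, with transmission times added.

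\begin{definition}[Delays]\label{def:delays}
Each $v\in V$ has a monotone function $f_v:2^V\to[0,1]$ with $f_v(\emptyset)=0$, and an independent uniform threshold $\theta_v$. Each ordered pair $(u,v)$ has a nondecreasing \emph{arrival map} $\delta_{uv}:[0,\infty]\to(0,\infty]$, with $\delta_{uv}(s)>s$ for finite $s$. These maps may be random, with any joint law independent of the thresholds.

Fix a finite set $\Lambda\subset[0,\infty)$ of seeding times. Given a \emph{schedule} $S\subseteq V\times\Lambda$, the activation time $T_v\in[0,\infty]$ is the first $t$ such that
\[
(v,t)\in S\qquad\text{or}\qquad\theta_v\le f_v(\{u:\delta_{uv}(T_u)\le t\}).
\]
We write $A_t=\{v:T_v\le t\}$.
\end{definition}
Question~\ref{q} is the case $\delta_{uv}(s)=s+1$ and $\Lambda=\{0\}$. The choice $\delta_{uv}(s)=s+d_{uv}$ gives continuous-time delays. Letting $\delta_{uv}(s)$ be the first meeting of $u$ and $v$ after time $s$ gives a network with time-varying contacts.

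Our last model has two campaigns. A node joins the campaign whose message carries it over its threshold, and in each round the corrections are heard first.

\begin{definition}[Blocking]\label{def:block}
Let $f_v$ and $\theta_v$ be as above. Fix a set $R$ of rumor seeds. Given a set $C$ of correction seeds, let $C_0=C$, $R_0=R\sm C$ and $R_{-1}=\emptyset$. In round $t\ge1$, put $C_{t-1}$ into $C_t$ and $R_{t-1}$ into $R_t$. Every other node $v$
\begin{itemize}
\item[-] joins $C_t$ if $\theta_v\le f_v(C_{t-1}\cup R_{t-2})$;
\item[-] joins $R_t$ if $f_v(C_{t-1}\cup R_{t-2})<\theta_v\le f_v(C_{t-1}\cup R_{t-1})$.
\end{itemize}
With $\rho_\tau(C)=\expec|R_\tau|$, the \emph{blocking value} of $C$ is $\beta_\tau(C)=\rho_\tau(\emptyset)-\rho_\tau(C)$.
\end{definition}

\subsection{Previous Results}

{\bf Final Sets.}
The theorem of Mossel and Roch~\cite{MR10} covers every monotone submodular function of the final set. Chen, Li, Shan, Sun and Zhang~\cite{CLSSZ22} conjectured that $k$-alternating activation functions give a $k$-alternating expected final size. They proved this for acyclic graphs and for $k=\infty$. Chen~\cite{Che26} recently proved the full conjecture, using triggering sets with signed weights.

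{\bf Live-Edge Models with Time.}
In a triggering model~\cite{KKT03}, each node selects a random set of neighbors, any one of which suffices to activate it. Activation times are then distances in a random graph, and the influence at a fixed time is an average of coverage functions. Arguments of this kind handle the independent cascade and linear threshold models with random meetings~\cite{CLZ12}, and continuous-time cascades~\cite{GS12,DSGZ13}. Salek, Shayandeh and Kempe~\cite{SSK10} showed that a threshold model is a triggering model exactly when its activation functions alternate to \emph{all} orders. The function $\min\{|S|,2\}/2$ on three neighbors already fails at order three.

{\bf Time-Varying Networks.}
Gayraud, Pitoura and Tsaparas~\cite{GPT15} studied the independent cascade and linear threshold models on evolving networks. They found submodularity when influence persists and its failure when influence is transient. Erkol, Mazzilli and Radicchi~\cite{EMR22} showed that it fails for epidemics with recovery on temporal networks.

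{\bf Competing Campaigns.}
Blocking is known to be submodular in certain competitive versions of the independent cascade model~\cite{BAE11} and of the linear threshold model~\cite{HSCJ12}. Both proofs use live edges.

\subsection{Main Result}

\begin{theorem}[Main Result]\label{thm:main}
In a timed network, suppose that $W$ and all the $F_{v,t}$ are $k$-alternating. Then $\sigma_W$ is $k$-alternating. In particular, if they are monotone and submodular, then so is $\sigma_W$.
\end{theorem}

\begin{theorem}[Deadlines and Delays]\label{thm:delay}
In the model of Definition~\ref{def:delays}, suppose that $w:2^V\to\real$ and all the $f_v$ are $k$-alternating. Then, for every deadline $\tau\ge0$, the quantity $\expec\,w(A_\tau)$ is a $k$-alternating function of the schedule. In particular, the answer to Question~\ref{q} is yes.
\end{theorem}
Averaging over $\tau$ gives the same conclusion for discounted objectives such as $\expec\sum_ve^{-T_v}$. With unit delays and $\tau=|V|$, we recover the theorems of~\cite{MR10} and~\cite{Che26}. Neither is used in the proof.

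\begin{theorem}[Blocking]\label{thm:block}
In the model of Definition~\ref{def:block}, suppose that all the $f_v$ are $(k+1)$-alternating. Then $\beta_\tau$ is $k$-alternating for every $\tau$. Thus $\beta_\tau$ is monotone if the $f_v$ are submodular, and it is submodular if they are $3$-alternating.
\end{theorem}
Order three is necessary for the last conclusion; see Section~\ref{sec:remarks}.

\begin{corollary}\label{cor}
Suppose that the $f_v$ are monotone and submodular and can be evaluated in polynomial time, and that the arrival maps can be sampled and evaluated in polynomial time. Given a deadline $\tau$ and a budget $b\ge1$, let $\opt$ be the largest value of $\expec|A_\tau|$ achievable with $b$ seeds at time $0$. A randomized greedy algorithm finds $b$ seeds of value at least $(1-1/e-\eps)\opt$, with probability at least $1-\eta$, in time polynomial in $|V|$, $1/\eps$ and $\log(1/\eta)$.

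If the $f_v$ are $3$-alternating, the same algorithm finds $b$ correction seeds whose blocking value is at least $1-1/e$ times the optimum, minus $\eps$.
\end{corollary}
The problem with one round contains maximum coverage, so the factor $1-1/e$ cannot be improved unless $\mathrm{NP}\subseteq\mathrm{BPP}$~\cite{Fei98,KKT03}.

{\bf The proof.}
The central device is the \emph{antisense coupling} of Mossel and Roch. Two sets of seeds fill the interval of possible thresholds from opposite ends, so that a node activated by their union is activated by one of them. Moving parts of the interval in this way is harmless when only the final state matters. With a deadline it is not, because different parts correspond to different activation times. We deal with this as follows.
\begin{itemize}
\item We split the \emph{effect} of each control in two, and switch on its effect on later rounds before its effect on the first round. The second switch can only move a node from round two to round one.
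\item The thresholds affected by the second switch therefore all have the same future, and we can rearrange them freely. After doing so we reveal the first round and obtain a timed network with a shorter horizon.
\end{itemize}

The splitting is carried out in Section~\ref{sec:piecemeal} and the rearrangement in Section~\ref{sec:antisense}. Section~\ref{sec:coupling} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:apps} derives the other results.

\section{Proof}\label{sec:proof}

We begin with a standard closure property. Call $\pi:2^{\Omega'}\to2^{\Omega}$ a \emph{union map} if
\[
\pi(X)=M_0\cup\bigcup_{e\in X}M_e
\]
for some fixed subsets $M_0$ and $M_e$, $e\in\Omega'$, of $\Omega$.

\begin{lemma}\label{lem:union}
Let $g:2^\Omega\to\real$ be $k$-alternating.
\begin{enumerate}
\item[(i)] $\nabla_{M_1}\cdots\nabla_{M_j}g\le0$ for all $1\le j\le k$ and all $M_1,\dots,M_j\subseteq\Omega$.
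\item[(ii)] $g\circ\pi$ is $k$-alternating for every union map $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $M=\{x_1,\dots,x_r\}$, telescoping gives
\[
\nabla_M=\sum_{l=1}^rU_{\{x_1,\dots,x_{l-1}\}}\nabla_{x_l}.
\]
Expanding each factor in (i) yields a sum of terms $U_{M'}\nabla_{y_1}\cdots\nabla_{y_j}g$, each of which is nonpositive. Part (ii) follows from (i), since
\[
\nabla_{e_1}\cdots\nabla_{e_j}(g\circ\pi)=(\nabla_{M_{e_1}}\cdots\nabla_{M_{e_j}}g)\circ\pi .
\]
\end{proof}

We prove Theorem~\ref{thm:main} by induction on $\tau$, for all timed networks at once. If $\tau=0$, then $\sigma_W=W$. So let $\tau\ge1$, and assume the theorem for horizon $\tau-1$.

Fix $B\subseteq P$ and distinct controls $a_1,\dots,a_j$, where $1\le j\le k$. Write $[j]=\{1,\dots,j\}$ and $a_I=\{a_i:i\in I\}$. We must show that
\begin{equation}\label{eq:goal}
\sum_{I\subseteq[j]}(-1)^{|I|}\sigma_W(B\cup a_I)\le0 .
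\end{equation}
The argument has three ingredients. Each adapts the ingredient of the same name in~\cite{MR10}.
\begin{itemize}
\item[-] {\bf Piecemeal growth.} The sum in~(\ref{eq:goal}) is split into $2^j$ sums. Each involves $2^j$ runs of a slightly modified process.
\item[-] {\bf Antisense coupling.} Within one such sum, we couple the runs so that the state after the first round is a union map of $I$.
\item[-] {\bf Need-to-know representation.} We reveal a threshold only if some run could activate its node in the first round. The other thresholds remain uniform on intervals that do not depend on $I$.
\end{itemize}

\subsection{Piecemeal growth}\label{sec:piecemeal}

For $Y\subseteq Z\subseteq P$, define the \emph{split run} $(Y,Z)$ as follows. The first round sees only the controls in $Y$:
\[
X_1=Z\cup\{(v,1):\theta_v\le F_{v,1}(Y)\}.
\]
The rounds $t\ge2$ follow~(\ref{eq:step}), so they and the objective see all of $Z$. Let $\Phi(Y,Z)=\expec\,W(X_\tau)$ for this run. Then $\Phi(S,S)=\sigma_W(S)$.

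\begin{lemma}[Piecemeal Growth]\label{lem:piecemeal}
The left side of~(\ref{eq:goal}) equals $\sum_{J\subseteq[j]}D_J$, where
\[
D_J=\sum_{I\subseteq[j]}(-1)^{|I|}\,\Phi(B\cup a_{I\cap J},\,B\cup a_{I\cup J}).
\]
\end{lemma}
\begin{proof}
Group the pairs $(I,J)$ according to $L=I\cap J$ and $L'=I\cup J$. Given $L\subseteq L'$, the set $I$ can be any set between them, and it determines $J=L\cup(L'\sm I)$. So the coefficient of $\Phi(B\cup a_L,B\cup a_{L'})$ in $\sum_JD_J$ is
\[
\sum_{I:\,L\subseteq I\subseteq L'}(-1)^{|I|}.
\]
This equals $(-1)^{|L|}$ if $L=L'$, and $0$ otherwise.
\end{proof}

It suffices to prove that each $D_J$ is nonpositive. Fix $J$ from now on, and set
\[
c_v=F_{v,1}(B\cup a_J)\qquad(v\in V).
\]
In every run that occurs in $D_J$, the number $c_v$ separates the first round from the later ones. Indeed, monotonicity gives
\begin{equation}\label{eq:below}
F_{v,1}(B\cup a_{I\cap J})\le c_v\qquad\text{for all }I\subseteq[j].
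\end{equation}
On the other side, (\ref{eq:acc}) and monotonicity give
\begin{equation}\label{eq:above}
F_{v,t}(X)\ge F_{v,1}(X\cap P)\ge c_v
\qquad\text{whenever }t\ge2\text{ and }B\cup a_J\subseteq X\subseteq\Omega_{t-1}.
\end{equation}

\subsection{Antisense step and need-to-know representation}\label{sec:antisense}

In the first round, node $v$ is activated when $\theta_v$ lies in an initial segment of $[0,c_v]$. We will replace these segments by sets of the same lengths that behave well under unions.

\begin{lemma}[Antisense Step]\label{lem:antisense}
Let $|J|\le k$, and let $g:2^J\to[0,1]$ be $k$-alternating. There are subsets $K^0$ and $K^i$, $i\in J$, of $[0,g(J)]$, each a finite union of intervals, such that for every $L\subseteq J$ the set
\[
K(L)=K^0\cup\bigcup_{i\in L}K^i
\]
has length $g(L)$.
\end{lemma}
\begin{proof}
For nonempty $Q\subseteq J$, define
\[
m(Q)=-\Big(\prod_{i\in Q}\nabla_i\Big)g\,(J\sm Q).
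\]
This is nonnegative because $|Q|\le k$. The operator $\prod_{i\in J\sm L}(\nabla_i+U_i)$ is the identity. Expanding it, applying it to $g$ and evaluating at $L$, we obtain
\begin{equation}\label{eq:mobius}
g(L)=g(J)-\sum_{\emptyset\ne Q\subseteq J\sm L}m(Q).
\end{equation}
The case $L=\emptyset$ shows that the $m(Q)$ sum to $g(J)-g(\emptyset)$.

Cut $(g(\emptyset),g(J)]$ into intervals of lengths $m(Q)$, one for each nonempty $Q$. Let $K^0=[0,g(\emptyset)]$, and let $K^i$ be the union of the intervals with $i\in Q$. The complement of $K(L)$ in $[0,g(J)]$ consists of the intervals with $Q\subseteq J\sm L$. By~(\ref{eq:mobius}), $K(L)$ has length $g(L)$.
\end{proof}

When $J=\{1,2\}$, put the intervals in the order $\{1\},\{1,2\},\{2\}$. Then $K^1$ fills $(g(\emptyset),g(J)]$ from the left and $K^2$ fills it from the right, and submodularity says that they leave no gap. This is the antisense arrangement of~\cite{MR10}. For general $J$, the weights $m(Q)$ come from the M\"obius inversion that underlies the triggering representations in~\cite{SSK10,Che26}.

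For each $v$, apply Lemma~\ref{lem:antisense} to $g_v(L)=F_{v,1}(B\cup a_L)$, $L\subseteq J$. This gives subsets $K_v^0$, $K_v^i$ and $K_v(L)$ of $[0,c_v]$. For $I\subseteq[j]$, define the \emph{antisense run} $(X^I_t)_{t=1}^\tau$ by
\[
X^I_1=B\cup a_{I\cup J}\cup\{(v,1):\theta_v\in K_v(I\cap J)\},
\]
with the rounds $t\ge2$ following~(\ref{eq:step}).

\begin{lemma}[Need to Know]\label{lem:need}
For each $I$, the antisense run has the same law as the split run $(B\cup a_{I\cap J},B\cup a_{I\cup J})$.
\end{lemma}
\begin{proof}
In either run, give each node $v$ a label:
\begin{itemize}
\item[-] \emph{first}, if $v$ is active in round one;
\item[-] \emph{second}, if $\theta_v\le c_v$ but $v$ is not active in round one;
\item[-] the number $\theta_v$, if $\theta_v>c_v$.
\end{itemize}
These cases are disjoint, by~(\ref{eq:below}) for the split run and by $K_v(I\cap J)\subseteq[0,c_v]$ for the antisense run.

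By~(\ref{eq:above}), a node with $\theta_v\le c_v$ is active in every round $t\ge2$, whatever the exact value of $\theta_v$. Hence the trajectory is a function of the labels, and it is the same function in both runs.

In both runs the labels are independent. The label of $v$ is \emph{first} with probability $g_v(I\cap J)$ and \emph{second} with probability $c_v-g_v(I\cap J)$, and otherwise it is uniform on $(c_v,1]$. So the two trajectories have the same law.
\end{proof}

\subsection{Coupling}\label{sec:coupling}

We now complete the proof of Theorem~\ref{thm:main}.

\medskip
\begin{proof}
Use the same thresholds for all $2^j$ antisense runs. By Lemma~\ref{lem:need},
\begin{equation}\label{eq:DJ}
D_J=\expec\sum_{I\subseteq[j]}(-1)^{|I|}\,W(X^I_\tau).
\end{equation}
Condition on the set $N=\{v:\theta_v\le c_v\}$ and on the thresholds of its members. This determines the sets
\[
N_0=\{v:\theta_v\in K^0_v\},\qquad N_i=\{v:\theta_v\in K^i_v\}\quad(i\in J),
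\]
since they are contained in $N$. Put $N_i=\emptyset$ for $i\in[j]\sm J$, and let
\[
M_0=B\cup a_J\cup(N_0\times\{1\}),\qquad M_i=\{a_i\}\cup(N_i\times\{1\})\quad(i\in[j]).
\]
By the definition of the antisense runs,
\begin{equation}\label{eq:unionstate}
X^I_1=M_0\cup\bigcup_{i\in I}M_i\qquad\text{for every }I\subseteq[j].
\end{equation}

We describe the remaining rounds as a timed network with node set $V$, control set $[j]$ and $\tau-1$ rounds, which we number $2,\dots,\tau$. For $I\subseteq[j]$ and $H\subseteq V\times\{2,\dots,\tau\}$, let
\[
\pi(I\cup H)=M_0\cup\bigcup_{i\in I}M_i\cup H .
\]
This is a union map. Define $\widetilde W=W\circ\pi$ and
\[
\widetilde F_{v,t}=
\begin{cases}
1,&v\in N,\\[4pt]
\dfrac{F_{v,t}\circ\pi-c_v}{1-c_v},&v\notin N.
\end{cases}
\]
The denominator is positive, because $v\notin N$ implies $c_v<\theta_v\le1$. The new network satisfies the hypotheses of the theorem:
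\begin{itemize}
\item[-] Every set in the image of $\pi$ contains $B\cup a_J$. So the $\widetilde F_{v,t}$ take values in $[0,1]$, by~(\ref{eq:above}).
\item[-] They inherit~(\ref{eq:acc}), because $\pi$ does not change the pairs in rounds $t\ge2$.
\item[-] They and $\widetilde W$ are $k$-alternating by Lemma~\ref{lem:union}(ii). Here it matters that $c_v$ is a constant, independent of $I$ and $H$.
\end{itemize}

For $v\notin N$, let $\widetilde\theta_v=(\theta_v-c_v)/(1-c_v)$. For $v\in N$, let $\widetilde\theta_v$ be a fresh uniform variable. Under our conditioning, the $\widetilde\theta_v$ are independent and uniform in $[0,1]$.

Run the new network with these thresholds and with controls $I$. Its state is mapped by $\pi$ to $X^I_t$ after every round $t$. This holds initially by~(\ref{eq:unionstate}). It is preserved in each round because a node in $N$ is active in both processes, by~(\ref{eq:above}), while for $v\notin N$
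\[
\widetilde\theta_v\le\widetilde F_{v,t}(\widetilde X)
\quad\Longleftrightarrow\quad
\theta_v\le F_{v,t}(\pi(\widetilde X)).
\]

Let $\widetilde\sigma$ be the influence function of the new network with objective $\widetilde W$. We have shown that the conditional expectation of $W(X^I_\tau)$ is $\widetilde\sigma(I)$. By the induction hypothesis, $\widetilde\sigma$ is $k$-alternating, so
\[
\sum_{I\subseteq[j]}(-1)^{|I|}\,\widetilde\sigma(I)=\nabla_1\cdots\nabla_j\widetilde\sigma\,(\emptyset)\le0 .
\]
Taking expectations and using~(\ref{eq:DJ}), we get $D_J\le0$. Lemma~\ref{lem:piecemeal} now gives~(\ref{eq:goal}).
\end{proof}

\subsection{Delays and competing campaigns}\label{sec:apps}

We first prove Theorem~\ref{thm:delay}.

\medskip
\begin{proof}
It suffices to treat fixed arrival maps, and then to average. Almost surely every $\theta_v$ is positive. Then a finite activation time $T_v$ either lies in $\Lambda$ or equals $\delta_{uv}(T_u)$ for some $u$ activated strictly earlier. So $T_v$ is obtained from an element of $\Lambda$ by applying arrival maps along a path of distinct nodes, possibly of length zero. List all finite numbers obtainable in this way as $t_1<\dots<t_m$. The list depends neither on the schedule nor on the thresholds.

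To represent seeding, add a new element $*$ to $V$. Define $f_v^*(X)=1$ if $*\in X$, and $f^*_v(X)=f_v(X)$ otherwise. We check that $f^*_v$ is $k$-alternating. All its differences vanish at sets containing $*$. At a set not containing $*$, we have $\nabla_*f^*_v=f_v-1\le0$. Any other difference at such a set, with or without a factor $\nabla_*$, equals a difference of $f_v$ of order between $1$ and $k$.

Build a timed network with $m$ rounds, whose control set is a copy of $V\times\Lambda$. Put $F_{v,i}=f^*_v\circ\pi_{v,i}$, where the union map $\pi_{v,i}$ has $M_0=\emptyset$ and sends
\begin{itemize}
\item[-] each control $(v,s)$ with $s\le t_i$ to $\{*\}$;
\item[-] each pair $(u,l)$ with $l<i$ and $\delta_{uv}(t_l)\le t_i$ to $\{u\}$;
\item[-] every other element to $\emptyset$.
\end{itemize}
These functions are $k$-alternating by Lemma~\ref{lem:union}(ii). They satisfy~(\ref{eq:acc}) because $\pi_{v,i}(X\cap\Omega_{i-1})\subseteq\pi_{v,i+1}(X)$.

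We claim that $(v,i)\in X_i$ if and only if $T_v\le t_i$. Assume this for the rounds before $i$. Since $\delta_{uv}$ is nondecreasing and $\delta_{uv}(s)>s$, we have $u\in\pi_{v,i}(X_{i-1})$ if and only if $\delta_{uv}(T_u)\le t_i$. So~(\ref{eq:step}) activates $v$ in round $i$ exactly when $v$ is scheduled by time $t_i$ or $\theta_v\le f_v(\{u:\delta_{uv}(T_u)\le t_i\})$. This proves the claim.

Finally, let
\[
W(X)=w(\{v:(v,i)\in X\text{ for some $i$ with }t_i\le\tau\}).
\]
This is $w$ composed with a union map, and $W(X_m)=w(A_\tau)$. Theorem~\ref{thm:main} applies.
\end{proof}

To prove Theorem~\ref{thm:block}, we write the size of the rumor as the gain from starting it slightly earlier. This uses up one order of alternation.

\medskip
\begin{proof}
In Definition~\ref{def:delays}, take $\delta_{uv}(s)=s+2$ and $\Lambda=\{0,1,2\}$. By Theorem~\ref{thm:delay}, the function
\[
\Psi(S)=\sum_{t=0}^{\tau}\expec|A_{2t+1}|
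\]
of the schedule $S$ is $(k+1)$-alternating.

Let $S_C=(C\times\{0\})\cup(R\times\{2\})$. Write $A'_s$ for the active sets under $S_C$, and $A_s$ for those under $S_C\cup(R\times\{1\})$, with the same thresholds. Then $A_0=A'_0=A'_1=C$ and $A_1=C\cup R$. For $s\ge2$, both sequences obey the recursion
\[
A_s=C\cup R\cup\{v:\theta_v\le f_v(A_{s-2})\}.
\]
It follows that $A'_{2t+1}=A'_{2t}=A_{2t}$ for all $t\ge0$. Comparing the recursion with Definition~\ref{def:block}, induction on $t$ also gives
\[
A_{2t}=C_t\cup R_{t-1},\qquad A_{2t+1}=C_t\cup R_t .
\]
Therefore $|A_{2t+1}|-|A'_{2t+1}|=|R_t|-|R_{t-1}|$. Summing over $0\le t\le\tau$ and taking expectations, we find $\rho_\tau(C)=-\nabla_{R\times\{1\}}\Psi(S_C)$. That is,
\[
\beta_\tau(C)=\rho_\tau(\emptyset)+\nabla_{R\times\{1\}}\Psi(S_C).
\]
For $1\le j\le k$ and nodes $x_1,\dots,x_j$, we conclude that
\[
\nabla_{x_1}\cdots\nabla_{x_j}\beta_\tau(C)
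=\nabla_{(x_1,0)}\cdots\nabla_{(x_j,0)}\nabla_{R\times\{1\}}\Psi\,(S_C),
\]
which is nonpositive by Lemma~\ref{lem:union}(i).
\end{proof}

Corollary~\ref{cor} follows from the standard analysis of the greedy algorithm~\cite{NWF78,KKT05}, which we recall.

\medskip
\begin{proof}
Let $\sigma$ be either objective, and let $\opt$ be its maximum over sets of $b\le|V|$ seeds. By Theorems~\ref{thm:delay} and~\ref{thm:block}, $\sigma$ is monotone and submodular, and $\sigma(\emptyset)=0$. It is the mean of a quantity in $[-|V|,|V|]$ that can be simulated in polynomial time.

The greedy algorithm evaluates at most $b|V|$ sets. By Hoeffding's inequality, polynomially many simulations estimate all these values to within $\eps/(2b)$, with probability at least $1-\eta$. On that event, the step taken from a set $S$ gains at least $(\opt-\sigma(S))/b-\eps/b$. After $b$ steps the value is at least $(1-1/e)\opt-\eps$. For the first objective $\opt\ge1$, which gives the multiplicative bound.
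\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

{\bf Necessity.}
The order of alternation in Theorem~\ref{thm:main} cannot be lowered. With one node $v$, one round, and $W$ the indicator of $(v,1)$, we have $\sigma_W=F_{v,1}$.

Nor can~(\ref{eq:acc}) be dropped. Take controls $x,y,z$, one node $v$ and two rounds, with
\[
F_{v,1}(X)=\tfrac12|X\cap\{x,y\}|,\qquad F_{v,2}(X)=\tfrac12|X\cap\{z\}|.
\]
Let $W$ indicate that $v$ is active in at least one round. All three functions alternate to every order. However, $\sigma_W$ is the maximum of the two activation functions. It equals $1/2$ at $\{z\}$, $\{x,z\}$ and $\{y,z\}$, and it equals $1$ at $\{x,y,z\}$, so it is not submodular. This is the failure caused by transient influence in~\cite{GPT15}. The same example can be read as an acyclic network in which two nodes share a threshold.

The extra order in Theorem~\ref{thm:block} is also needed. Let $f$ be monotone and submodular with $f(\emptyset)=0$, and suppose that $\nabla_x\nabla_y\nabla_zf(X)>0$. Then $x,y,z$ are distinct and lie outside $X$. Add a new node $v$ with $f_v=f$, give all other nodes the zero function, and take $R=\{z\}$. For $C$ not containing $z$ or $v$, the node $v$ adopts the rumor with probability $f(C\cup\{z\})-f(C)$. Hence, for $\tau\ge1$,
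\[
\nabla_x\nabla_y\beta_\tau(X)=\nabla_x\nabla_y\nabla_zf(X)>0,
\]
and $\beta_\tau$ is not submodular. So among submodular activation functions, the $3$-alternating ones are exactly those that make blocking submodular in every network.

\medskip
\noindent{\bf Other threshold distributions.}
As observed in~\cite{MR10}, a threshold with distribution function $G_v$ can be replaced by a uniform one if the activation function is composed with $G_v$. This operation preserves~(\ref{eq:acc}). Theorem~\ref{thm:main} therefore applies whenever the functions $G_v\circ F_{v,t}$ are $k$-alternating. For $k=2$, this covers every nonnegative threshold with a nonincreasing density.

\medskip
\noindent{\bf A single coupling.}
Mossel and Roch construct one coupling of the cascades started at two sets, their intersection and their union. In it, the final set of the intersection lies in both of the first two final sets, and the final set of the union is covered by them. Our proof instead adds up inequalities from many couplings. We do not know whether one coupling can achieve both inclusions at all times simultaneously.

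\end{document}
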